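\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\oD}{\mathrm{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vE}{\mathbf{E}}
\newcommand{\vB}{\mathbf{B}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_{\cH}}

\begin{document}

\title{A short variational proof of the stability criterion for
collisionless plasmas with specularly reflecting boundary}
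\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen and Strauss considered radial equilibria of the relativistic
Vlasov-Maxwell system in a disk with a specularly reflecting, perfectly
conducting wall. They proved that all growth rates are real, and that a
growing mode exists exactly when a certain operator $\cL^0$ fails to be
nonnegative. We give a short, self-contained proof. The growing modes are the
critical points of one Rayleigh quotient at negative levels. An orthogonal
projection relates the quotient to $\cL^0$, and a minimizing sequence produces
the fastest mode. The proof uses no particle trajectories, no continuation in
the growth rate, and no spectral or Hamiltonian index theory.
\end{abstract}

\section{Introduction}

When collisions are negligible, the densities $f^\pm(t,x,v)$ of the ions and
electrons in a plasma obey the relativistic Vlasov-Maxwell system
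\begin{equation}\label{RVM}
\begin{gathered}
\partial_t f^\pm+\hat v\cdot\nabla_xf^\pm
 \pm(\vE+\hat v\times\vB)\cdot\nabla_vf^\pm=0,\\
\nabla\cdot\vE=\rho,\quad \nabla\cdot\vB=0,\quad
\partial_t\vE-\nabla\times\vB=-\vj,\quad \partial_t\vB+\nabla\times\vE=0 .
\end{gathered}
\end{equation}
Here $\langle v\rangle=\sqrt{1+|v|^2}$, $\hat v=v/\langle v\rangle$,
$\rho=\int(f^+-f^-)\,dv$ and $\vj=\int\hat v(f^+-f^-)\,dv$.
Nguyen and Strauss \cite{NS} found a sharp test for the linear stability of
such a plasma inside a cylinder. The purpose of this paper is to prove their
theorem by a more elementary route.

In their setting $x$ lies in the unit disk $\DD$, $v\in\RR^2$,
$\vE=E_re_r+E_\theta e_\theta$ and $\vB=Be_z$, where $(r,\theta)$ are polar
coordinates. All functions are \emph{radial}, meaning that they depend on
$(x,v)$ only through $(r,v_r,v_\theta)$. A prime denotes $\partial_r$, and the
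words \emph{even} and \emph{odd} always refer to $v_r$. The wall reflects the
particles specularly and is a perfect conductor:
\begin{equation}\label{BC}
f^\pm\ \text{is even at } r=1,\qquad E_\theta=0\ \text{at } r=1 .
\end{equation}

\subsection{Equilibria}

An equilibrium has fields $\vE^0=-(\varphi^0)'e_r$ and
$B^0=\frac1r(r\psi^0)'$, with potentials continuous on $\overline\DD$, and
densities
\[
f^{0,\pm}=\mu^\pm(e^\pm,p^\pm),\qquad
e^\pm=\langle v\rangle\pm\varphi^0(r),\qquad p^\pm=r(v_\theta\pm\psi^0(r)).
\]
The profiles $\mu^\pm\ge0$ are $C^1$, and for some $\gamma>2$
\begin{equation}\label{mu}
\mu_e^\pm<0,\qquad |\mu_e^\pm|+|\mu_p^\pm|\le\frac{C_\mu}{1+|e|^\gamma}.
\end{equation}
The same bound on $|\mu_p^\pm|^2/|\mu_e^\pm|$ is also imposed in \cite{NS},
but we shall not need it. As in \cite{NS}, the equilibrium charge $\rho^0$
and current $j^0_\theta$ are continuous on $\overline\DD$. The static Maxwell
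equations $rE_r^0=\int_0^r s\rho^0\,ds$ and $(B^0)'=-j_\theta^0$ then show
that $\vE^0$ and $B^0$ are continuous, so that
$e^\pm,p^\pm\in C^1(\overline\DD\times\RR^2)$. We make no other use of these
equations.

The linearized Vlasov equations are
\begin{equation}\label{lin}
(\partial_t+\oD^\pm)f^\pm=\mp(\vE+\hat v\times\vB)\cdot\nabla_vf^{0,\pm},
\qquad
\oD^\pm=\hat v\cdot\nabla_x\pm(\vE^0+\hat v\times\vB^0)\cdot\nabla_v .
\end{equation}
They are coupled to the Maxwell equations and to \eqref{BC}. Note that
$\oD^\pm e^\pm=\oD^\pm p^\pm=0$.

\subsection{Spaces and operators}

All spaces are complex. Let $\cH^\pm$ be the space of radial functions in
$L^2(\DD\times\RR^2,|\mu_e^\pm|\,dv\,dx)$. Let $\cC$ be the set of radial
$C^1$ functions on $\overline\DD\times\RR^2$ that have compact support and are
even at $r=1$. Following \cite{NS}, we impose specular reflection weakly:
$g\in\dom\oD^\pm$ and $\oD^\pm g=G$ mean that $g,G\in\cH^\pm$ and
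\begin{equation}\label{dom}
\iint|\mu_e^\pm|\,\big(Gh+g\,\oD^\pm h\big)\,dv\,dx=0
\qquad\text{for all }h\in\cC .
\end{equation}
This defines a closed operator. Let $\cP^\pm$ be the orthogonal projection of
$\cH^\pm$ onto its kernel.

We write $L^2_r$ and $H^k_r$ for the radial functions in $L^2(\DD)$ and
$H^k(\DD)$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm
of $L^2(\DD)$. Let $\cV$ consist of the $\varphi\in H^2_r$ with mean zero and
$\varphi'(1)=0$. Let $\cV^\dagger$ consist of the radial $\psi$ with
$\psi e^{i\theta}\in H^2\cap H^1_0(\DD)$. With $\Delta_r=\Delta-r^{-2}$, put
\begin{equation}\label{ops}
\begin{aligned}
\cA_1^0\varphi&=-\Delta\varphi-\sum_\pm\int\mu_e^\pm(1-\cP^\pm)\varphi\,dv,\\
\cA_2^0\psi&=-\Delta_r\psi-\sum_\pm\int\hat v_\theta
 \big(r\mu_p^\pm\psi+\mu_e^\pm\cP^\pm(\hat v_\theta\psi)\big)\,dv,\\
\cB^0\psi&=\sum_\pm\int
 \big(r\mu_p^\pm\psi+\mu_e^\pm\cP^\pm(\hat v_\theta\psi)\big)\,dv,
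\end{aligned}
\end{equation}
with domains $\cV$, $\cV^\dagger$ and $L^2_r$. We check in
Subsection~\ref{ss-keyops} that
\[
\cL^0=\cA_2^0+(\cB^0)^*(\cA_1^0)^{-1}\cB^0
\]
is well defined on $\cV^\dagger$. The condition $\cL^0\ge0$ means that
$(\cL^0\psi,\psi)\ge0$ for every $\psi\in\cV^\dagger$.

A \emph{growing mode} is a nonzero radial weak solution
$e^{\lambda t}(f^\pm,\vE,B)$ of the linearized system with $\re\lambda>0$,
$f^\pm\in\dom\oD^\pm$ and $\vE,B\in L^2(\DD)$. Its equations are written out
in Subsection~\ref{ss-lin}.

\subsection{Main result}

\begin{theorem}[Nguyen and Strauss {\cite[Theorem 1.1]{NS}}]\label{main}
For every equilibrium as above, the following hold.

(i) If $\cL^0\ge0$, there is no growing mode.

(ii) The exponent $\lambda$ of every growing mode is real.

(iii) If $\cL^0\not\ge0$, there is a growing mode.
\end{theorem}

The proof also yields a formula for the largest growth rate; see \eqref{rate}.

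The criterion originates with Lin and Strauss \cite{LS1,LS3}, who treated
periodic and whole-space problems. It was carried over to the disk in
\cite{NS}, to a solid torus in \cite{NS2}, and to general axisymmetric domains
by Zhang \cite{Zh}. The proof in \cite{NS} has a separate argument for each
assertion. Part (i) comes from conserved functionals and a constrained
minimization, and part (ii) from a parity splitting. For part (iii), the Vlasov
equations are integrated along reflected trajectories to build operators
$\cL^\lambda$. Their limit as $\lambda\to0$ is identified, and a kernel is
found by the continuation method of Lin \cite{Lin01}.

A second approach is due to Lin \cite{Lin22}, for problems without boundary.
He writes the equations as a separable Hamiltonian system and invokes the index
theorem of Lin and Zeng \cite{LZ}. Holmer and Zhang \cite{HZ} recently developed
this approach for the nonrelativistic system, with walls allowed. They assume
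that the reflected flow exists, take its generator as the transport operator,
and locate the spectrum by means of a self-adjoint second order operator and a
resolvent argument.

Our proof has three steps. Let $u$ be the odd part of the suitably normalized
perturbation and $\psi$ its magnetic potential. First, the growing modes are
the solutions $z=(u,\psi)$ of $W(z,\cdot)=-\lambda^2K(z,\cdot)$, for two
explicit Hermitian forms $W$ and $K>0$ (Subsection~\ref{ss-energy}). Second,
$\inf_uW(u,\psi)=(\cL^0\psi,\psi)$ (Subsection~\ref{ss-min}). Parts (i) and
(ii) follow at once. Third, the only term of $W$ that can be negative is
compact, so a negative infimum of $W/K$ is attained
(Section~\ref{s-instab}). This gives (iii). The wall is handled by one
integration by parts formula, which we prove from \eqref{dom} by working on the
lines where $e$ and $p$ are constant (Subsection~\ref{ss-Vlasov}).

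Several ingredients are known. The parity splitting goes back to Antonov
\cite{An}. The form $W$ and its comparison with $\cL^0$ appear, in the periodic
case, in \cite{LS1} and \cite[Section 3]{Lin22}, and the description of that
comparison as an orthogonal projection appears in \cite[Section 2.5]{HZ}.
The cutoff in Lemma~\ref{lem-g} is taken from \cite{NS}. For transport
operators in stellar dynamics, skew-adjointness is proved in \cite{RS}, and
coordinates built from the invariants are used in \cite{HRS}. Finding modes by
minimizing a quotient is classical for fluids \cite{BFKK,HG}. What we add is
the observation that direct minimization of $W/K$ replaces both the
continuation argument and the Hamiltonian theory, together with a treatment of
the wall that needs no flow. Only textbook facts are used without proof.

\section{The symmetric system}

We treat the two species together. Let $\cH=\cH^+\times\cH^-$, and let $\oD$,
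$\cP$, $\mu_e$ and $\mu_p$ act on each component. A function of $(x,v)$
carrying no superscript is identified with the pair of two equal entries. Put
\[
Mg=\sum_\pm\int|\mu_e^\pm|\,g^\pm\,dv,\qquad
m(r)=\sum_\pm\int r\hat v_\theta\,\mu_p^\pm\,dv .
\]
By \eqref{mu}, $\int(|\mu_e^\pm|+|\mu_p^\pm|)\,dv$ is bounded in $r$. Hence $m$
is bounded, $L^2_r$ embeds in $\cH$, and $M:\cH\to L^2_r$ is the adjoint of the
embedding: $\ip{g}{\zeta}=(Mg,\zeta)$. Odd functions are annihilated by $M$.
We also have
\begin{equation}\label{byparts}
\sum_\pm\int r\mu_p^\pm\,dv=M\hat v_\theta .
\end{equation}
Indeed $\hat v_\theta\mu_e^\pm+r\mu_p^\pm=\partial_{v_\theta}f^{0,\pm}$, and the
integral of this over $|v_\theta|<N$ is $O(N^{1-\gamma})$, because the two
endpoints have the same $e$ and their values of $p$ differ by $2rN$.

\subsection{The potentials}

Every element of $L^2_r$ is the derivative of a function in $H^1_r$, unique up
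to a constant. For a growing mode we may therefore define $\varphi\in H^1_r$
and $\psi\in L^2_r$ by $E_r=-\varphi'$ and $E_\theta=-\lambda\psi$. Faraday's
law becomes $B=B_\psi:=\frac1r(r\psi)'$, so $\psi$ belongs to
\[
\cX=\{\psi\in L^2_r:\ B_\psi\in L^2_r,\ \psi(1)=0\},
\qquad\text{normed by }\|B_\psi\| .
\]
For $\psi\in\cX$ we have $r\psi=\int_0^rsB_\psi\,ds$, and Hardy's inequality
gives $\psi/r\in L^2_r$. It follows that $\cX$ is the space of radial $\psi$
with $\psi e^{i\theta}\in H^1_0(\DD)$, and that
$\|B_\psi\|=\|\nabla(\psi e^{i\theta})\|$. Thus $\cX$ is the form domain of
$-\Delta_r$, with form $(B_\psi,B_\eta)$. It embeds compactly in $L^2_r$. It
contains $C_c^\infty(0,1)$, and hence $\cV^\dagger$, as a dense subspace.

\subsection{Linearization}\label{ss-lin}

Since $\nabla_vf^{0,\pm}=\mu_e^\pm\hat v+r\mu_p^\pm e_\theta$, equation
\eqref{lin} for a mode reads
\begin{equation}\label{V}
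\pm(\lambda+\oD^\pm)f^\pm
=\mu_e^\pm\big(\hat v_r\varphi'+\lambda\hat v_\theta\psi\big)
+\mu_p^\pm\big(\hat v_r(r\psi)'+\lambda r\psi\big).
\end{equation}
The remaining Maxwell equations are $\lambda\varphi'=j_r$,
$(\lambda^2-\Delta_r)\psi=j_\theta$, and $-\Delta\varphi=\rho$ with
$\varphi'(1)=0$. In weak form,
\begin{align}
\lambda\varphi'&=j_r,\label{Mr}\\
\lambda^2(\psi,\eta)+(B_\psi,B_\eta)&=(j_\theta,\eta)
 &&\text{for all }\eta\in\cX,\label{Mt}\\
(\varphi',\zeta')&=(\rho,\zeta)&&\text{for all }\zeta\in H^1_r .\label{Gauss}
\end{align}
A growing mode is thus a solution $(f^\pm,\varphi,\psi)$ of
\eqref{V}--\eqref{Gauss} in $\dom\oD\times H^1_r\times\cX$, with
$\re\lambda>0$ and $(f^\pm,\varphi',\psi)\neq0$. We shall see in
Subsection~\ref{ss-growing} that \eqref{V} alone makes the integrals $\rho$ and
$\vj$ converge and belong to $L^2$.

\subsection{The Vlasov operators}\label{ss-Vlasov}

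The two lemmas of this subsection concern one species at a time, so we drop the
superscripts in their proofs.

\begin{lemma}\label{lem-D}
(i) The weight in \eqref{dom} may be replaced by $1$. If $g\in\dom\oD$ and
$\chi$ is a continuous function of $(e,p)$ with $\chi g,\chi\oD g\in\cH$, then
$\chi g\in\dom\oD$ and $\oD(\chi g)=\chi\oD g$.

(ii) $\dom\oD$ contains $\cC$ and $H^1_r$, and $\oD\zeta=\hat v_r\zeta'$ for
$\zeta\in H^1_r$.

(iii) The even and odd parts of an element of $\dom\oD$ lie in $\dom\oD$. The
operator $\oD$ reverses parity and $\cP$ preserves it.
\end{lemma}

\begin{proof}
(i) Fix $g,G\in\cH$. Call a continuous function $\omega(e,p)$ admissible if
$\iint\omega\,(Gh+g\oD h)=0$ for all $h\in\cC$. If $\chi(e,p)$ is $C^1$, then
$\chi h\in\cC$ and $\oD(\chi h)=\chi\oD h$, so $\chi\omega$ is admissible
whenever $\omega$ is. By uniform approximation on compact sets, the same holds
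for continuous $\chi$. Therefore, if one positive function is admissible, all
continuous functions are. Both claims follow.

(ii) Let $g$ belong to $\cC$ or be a smooth radial function on $\overline\DD$,
and let $h\in\cC$. The divergence theorem gives
$\iint\oD(gh)=2\pi\int\hat v_r\,gh\,dv\big|_{r=1}=0$, the integrand being odd.
Now use (i), and pass to $H^1_r$ by closedness.

(iii) On radial functions the reflection $v_r\mapsto-v_r$ is induced by the
linear map $(x,v)\mapsto(x_1,-x_2,-v_1,v_2)$. It preserves $\cC$ and the
weight, and it anticommutes with $\oD$ on $\cC$. By \eqref{dom} it preserves
$\dom\oD$ and anticommutes with $\oD$ there. In particular it is a unitary map
of $\ker\oD$ onto itself, so it commutes with $\cP$.
\end{proof}

Let $\cU$ be the space of odd elements of $\dom\oD$. It is a Hilbert space in
the graph norm.

\begin{lemma}\label{lem-Green}
Let $k\in\cH$ be even and $F\in\cH$ be odd. Then $k\in\dom\oD$ and $\oD k=F$
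if and only if
\begin{equation}\label{Green}
\ip{k}{\oD u}+\ip{F}{u}=0\qquad\text{for all }u\in\cU .
\end{equation}
Consequently $\re\ip{\oD g}{g}=0$ for every $g\in\dom\oD$.
\end{lemma}

\begin{proof}
The last claim follows from the first by splitting $g$ into its even and odd
parts. If \eqref{Green} holds, then \eqref{dom} holds with $(g,G)=(k,F)$ for
odd $h\in\cC$, and for even $h$ it holds by parity. So $\oD k=F$.

Conversely, let $\oD k=F$ and $u\in\cU$. We consider the ions; for the
electrons, change the signs of $\varphi^0$ and $\psi^0$. On $\{v_r>0\}$ the
functions $(r,e,p)$ are $C^1$ coordinates, ranging over
\[
O=\{0<r<1,\ e>U_p(r)\},\qquad
U_p(r)=\sqrt{1+(p/r-\psi^0(r))^2}+\varphi^0(r).
\]
Since $\partial(e,p)/\partial(v_r,v_\theta)=r\hat v_r$, every even integrable
function $\Phi$ satisfies
\begin{equation}\label{coord}
\iint\Phi\,dv\,dx=4\pi\int_O\frac{\Phi}{\hat v_r}\,dr\,de\,dp .
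\end{equation}
On $O$ put $\dot u=\oD u/\hat v_r$ and $\dot k=F/\hat v_r$. Because
$\iint|\mu_e|\,dv\,dx<\infty$, the functions $u,k,\dot u,\dot k$ are integrable
on $O$ against $|\mu_e|\,dr\,de\,dp$.

For any $h\in C_c^1((0,\infty)\times\RR^2)$, the function $h(r,e,p)$ is even,
so it belongs to $\cC$, and $\oD h=\hat v_r\partial_rh$. Use it in the
unweighted form of \eqref{dom} for $u$. For $k$, use
$\operatorname{sgn}(v_r)\,h$ with $h\in C_c^1(O)$. By \eqref{coord} we obtain,
in the sense of distributions,
\[
\partial_r(\mathbf 1_Ou)=\mathbf 1_O\dot u\ \text{ in }(0,\infty)\times\RR^2,
\qquad \partial_rk=\dot k\ \text{ in }O .
\]
So, after a change on a null set, the following holds for almost every $(e,p)$.
The function $\mathbf 1_Ou$ is locally absolutely continuous in
$r\in(0,\infty)$, the function $k$ is locally absolutely continuous on the
slice $O_{e,p}=\{r:(r,e,p)\in O\}$, and their derivatives $\dot u$ and $\dot k$
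are integrable on the slice.

For almost every $(e,p)$ we also have $p\ne0$, $e\ne U_p(1)$, and
$U_p'(r)\neq0$ whenever $U_p(r)=e$. The last property is Sard's theorem for the
$C^1$ map $(r,p)\mapsto(U_p(r),p)$. Since $U_p(r)\to\infty$ as $r\to0$, the
slice is then a finite union of intervals whose closures are disjoint subsets
of $(0,1]$. The continuous function $\mathbf 1_Ou$ is zero off the slice, so it
vanishes at every endpoint, including $r=1$. The function $k$ has finite limits
at the endpoints. Hence
\[
\int_{O_{e,p}}\big(k\,\overline{\dot u}+\dot k\,\overline u\big)\,dr=0 .
\]
Multiply by $|\mu_e(e,p)|$ and integrate in $(e,p)$. By \eqref{coord} the result
is \eqref{Green}.
\end{proof}

\subsection{Growing modes}\label{ss-growing}

We replace the unknown $f^\pm$ by $g=(g^+,g^-)$, where
\begin{equation}\label{fg}
f^\pm=\pm\big(\mu_e^\pm g^\pm+r\mu_p^\pm\psi\big).
\end{equation}

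\begin{lemma}\label{lem-g}
Let $\re\lambda>0$, $\varphi\in H^1_r$ and $\psi\in\cX$. Then $f$ belongs to
$\dom\oD$ and solves \eqref{V} if and only if $g$ belongs to $\dom\oD$ and
solves
\begin{equation}\label{Vg}
(\lambda+\oD)g=\hat v_r\varphi'+\lambda\hat v_\theta\psi .
\end{equation}
\end{lemma}

\begin{proof}
Let $G\in\cH$ denote the right side of \eqref{Vg}. Since $r\psi\in H^1_r$ and
$\mu_p$ is bounded, Lemma~\ref{lem-D} gives
$\oD(r\mu_p\psi)=\mu_p\hat v_r(r\psi)'$. So the condition on $f$ says that
$\mu_eg\in\dom\oD$ and $(\lambda+\oD)(\mu_eg)=\mu_eG$. By
Lemma~\ref{lem-D}(i), this follows from \eqref{Vg}, and it implies \eqref{Vg}
once we know that $g\in\cH$.

To see that $g\in\cH$, multiply by the bounded function
$(\mu_e-\epsilon)^{-1}$, where $\epsilon>0$. With
$\chi_\epsilon=\mu_e/(\mu_e-\epsilon)\in(0,1)$ we get
$\chi_\epsilon g\in\dom\oD$ and
$(\lambda+\oD)(\chi_\epsilon g)=\chi_\epsilon G$. Pairing with
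$\chi_\epsilon g$ and using Lemma~\ref{lem-Green}, we find
$\re\lambda\,\|\chi_\epsilon g\|_\cH\le\|G\|_\cH$. Now let $\epsilon\to0$.
\end{proof}

By \eqref{fg}, \eqref{byparts} and the evenness of $\mu_p$, the sources are the
$L^2$ functions
\begin{equation}\label{moments}
\rho=M(\hat v_\theta\psi-g),\qquad j_r=-M(\hat v_rg),\qquad
j_\theta=m\psi-M(\hat v_\theta g).
\end{equation}

\section{Linear stability}

\subsection{The energy}\label{ss-energy}

For $z=(u,\psi)$ in the Hilbert space $\cZ=\cU\times\cX$, define
\begin{equation}\label{WK}
\begin{aligned}
W(z)&=\|\hat v_\theta\psi-\oD u\|_\cH^2+\|M(\hat v_ru)\|^2
      +\|B_\psi\|^2-(m\psi,\psi),\\
K(z)&=\|u\|_\cH^2+\|\psi\|^2 .
\end{aligned}
\end{equation}
We write $W(\cdot,\cdot)$ and $K(\cdot,\cdot)$ for the corresponding Hermitian
forms.

\begin{lemma}\label{lem-red}
Let $\re\lambda>0$. There is a growing mode with exponent $\lambda$ if and only
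if some nonzero $z\in\cZ$ satisfies
\begin{equation}\label{EL}
W(z,z_1)+\lambda^2K(z,z_1)=0\qquad\text{for all }z_1\in\cZ .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-g}, we have to solve \eqref{Vg} and
\eqref{Mr}--\eqref{Gauss}, with the sources \eqref{moments}. Write
$g=k+\lambda u$ with $k$ even and $u$ odd. The even part of \eqref{Vg} and
equation \eqref{Mr} say that
\begin{equation}\label{slave}
k=\hat v_\theta\psi-\oD u,\qquad \varphi'=-M(\hat v_ru).
\end{equation}
Take these as the definitions of $k$ and $\varphi$ in terms of
$z=(u,\psi)\in\cZ$. Then $(f^\pm,\varphi',\psi)=0$ if and only if $z=0$.
Gauss's law \eqref{Gauss} holds automatically. Indeed $\rho=M\oD u$, so
Lemma~\ref{lem-Green} gives, for $\zeta\in H^1_r$,
\[
(\rho,\zeta)=\ip{\oD u}{\zeta}=-\ip{u}{\hat v_r\zeta'}=(\varphi',\zeta').
\]

Two conditions remain. The first is that $k\in\dom\oD$ and
$\oD k=\hat v_r\varphi'-\lambda^2u$, which is the odd part of \eqref{Vg}. The
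second is \eqref{Mt}. By Lemma~\ref{lem-Green}, \eqref{moments} and
\eqref{slave}, they are equivalent respectively to
\begin{align*}
\lambda^2\ip{u}{u_1}-\ip{k}{\oD u_1}
 +\big(M(\hat v_ru),M(\hat v_ru_1)\big)&=0&&\text{for all }u_1\in\cU,\\
\lambda^2(\psi,\eta)+\ip{k}{\hat v_\theta\eta}
 +(B_\psi,B_\eta)-(m\psi,\eta)&=0&&\text{for all }\eta\in\cX .
\end{align*}
These are the cases $z_1=(u_1,0)$ and $z_1=(0,\eta)$ of \eqref{EL}.
\end{proof}

\subsection{The operator $\cL^0$}\label{ss-keyops}

In view of \eqref{byparts}, the operators \eqref{ops} are
\[
\cA_1^0=-\Delta+M(1-\cP),\qquad
\cA_2^0=-\Delta_r-m+M\hat v_\theta\cP\hat v_\theta,\qquad
\cB^0=M(1-\cP)\hat v_\theta .
\]
For $\psi\in L^2_r$, the equation $\cA_1^0\varphi=\cB^0\psi$ with the Neumann
condition has the weak form
\begin{equation}\label{phi}
(\varphi',\zeta')=\ip{(1-\cP)(\hat v_\theta\psi-\varphi)}{\zeta}
\qquad\text{for all }\zeta\in H^1_r .
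\end{equation}
Both sides vanish for constant $\zeta$, since $\cP1=1$. The form
$\|\varphi'\|^2+\|(1-\cP)\varphi\|_\cH^2$ is coercive on the functions of mean
zero in $H^1_r$. By the Lax-Milgram lemma, \eqref{phi} has a unique solution of
mean zero, and it depends boundedly on $\psi\in L^2_r$. Elliptic regularity
places it in $\cV$. Thus $\varphi=(\cA_1^0)^{-1}\cB^0\psi$ and $\cL^0$ are well
defined. Since $(\varphi,\cB^0\psi)=(\varphi,\cA_1^0\varphi)$, for
$\psi\in\cV^\dagger$ the number $(\cL^0\psi,\psi)$ equals
\begin{equation}\label{Q}
Q(\psi):=\|B_\psi\|^2-(m\psi,\psi)+\|\cP(\hat v_\theta\psi)\|_\cH^2
+\|(1-\cP)\varphi\|_\cH^2+\|\varphi'\|^2 .
\end{equation}
The form $Q$ is continuous on $\cX$. By density, $\cL^0\ge0$ if and only if
$Q\ge0$ on $\cX$.

\subsection{Minimization over the odd part}\label{ss-min}

\begin{lemma}\label{lem-min}
For every $\psi\in\cX$ we have $\inf_{u\in\cU}W(u,\psi)=Q(\psi)$.
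\end{lemma}

\begin{proof}
Let $\cH_{\rm ev}$ be the space of even elements of $\cH$. In
$\cH_{\rm ev}\times L^2_r$, consider the subspace
$\cR=\{(\oD u,M(\hat v_ru)):u\in\cU\}$. The infimum over $u$ of the first two
terms of $W$ is the squared distance from $(\hat v_\theta\psi,0)$ to $\cR$.
This is the squared norm of the projection of $(\hat v_\theta\psi,0)$ onto
$\cR^\perp$.

Every element of $\cH_{\rm ev}\times L^2_r$ can be written as $(k,\zeta')$ with
$\zeta\in H^1_r$. It is orthogonal to $\cR$ when
$\ip{k}{\oD u}+\ip{\hat v_r\zeta'}{u}=0$ for all $u\in\cU$. By
Lemma~\ref{lem-Green}, this means that $\oD k=\hat v_r\zeta'=\oD\zeta$. Thus
\[
\cR^\perp=\{(\zeta+n,\zeta'):\ \zeta\in H^1_r,\ n\in\cH_{\rm ev}\cap\ker\oD\}.
\]
With $\varphi$ as in \eqref{phi}, write
\[
(\hat v_\theta\psi,0)
=\big(\varphi+\cP(\hat v_\theta\psi-\varphi),\ \varphi'\big)
+\big((1-\cP)(\hat v_\theta\psi-\varphi),\ -\varphi'\big).
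\]
The first summand lies in $\cR^\perp$. The second is orthogonal to every
$(n,0)$, and by \eqref{phi} to every $(\zeta,\zeta')$. So the first summand is
the projection. Its squared norm is
$\|\cP(\hat v_\theta\psi)\|_\cH^2+\|(1-\cP)\varphi\|_\cH^2+\|\varphi'\|^2$.
Adding the last two terms of $W$, we obtain \eqref{Q}.
\end{proof}

\subsection{Proof of stability}

Suppose that there is a growing mode with exponent $\lambda$, and let
$z=(u,\psi)\ne0$ be given by Lemma~\ref{lem-red}. The choice $z_1=z$ in
\eqref{EL} gives
\begin{equation}\label{quot}
\lambda^2=-W(z)/K(z)\in\RR .
\end{equation}
Since $\re\lambda>0$, the exponent $\lambda$ is real. This is
Theorem~\ref{main}(ii). Furthermore, Lemma~\ref{lem-min} gives
$Q(\psi)\le W(z)=-\lambda^2K(z)<0$, so $\cL^0\not\ge0$. This is
Theorem~\ref{main}(i).\qed

\section{Linear instability}\label{s-instab}

Assume that $\cL^0\not\ge0$, and put
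\[
\sigma=\inf\{W(z):z\in\cZ,\ K(z)=1\}.
\]
Then $\sigma<0$ by Lemma~\ref{lem-min}, and $\sigma\ge-\sup|m|$ by \eqref{WK}.

Choose $z_n=(u_n,\psi_n)$ with $K(z_n)=1$ and $W(z_n)\to\sigma$. By \eqref{WK},
the norms $\|B_{\psi_n}\|$ and $\|\oD u_n\|_\cH$ are bounded. Along a
subsequence, therefore, $z_n$ converges weakly in $\cZ$ to some $z=(u,\psi)$,
and $\psi_n\to\psi$ strongly in $L^2_r$. The last term of $W$ converges. The
other terms of $W$, and those of $K$, are squared norms of bounded linear maps
on $\cZ$, so they are weakly lower semicontinuous. Hence
\[
W(z)\le\sigma<0,\qquad K(z)\le1 .
\]
In particular $z\ne0$, and $W(z)-\sigma K(z)\le\sigma(1-K(z))\le0$.

By the definition of $\sigma$, the Hermitian form $W-\sigma K$ is nonnegative
on $\cZ$. It therefore vanishes at $z$, and the Cauchy-Schwarz inequality gives
$W(z,z_1)=\sigma K(z,z_1)$ for all $z_1\in\cZ$. This is \eqref{EL} with
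$\lambda=\sqrt{-\sigma}>0$. Lemma~\ref{lem-red} now provides a growing mode,
which proves Theorem~\ref{main}(iii).\qed

\medskip
By \eqref{quot}, no mode grows faster than the one just constructed. So in the
unstable case the largest growth rate is given by
\begin{equation}\label{rate}
\lambda_{\max}^2=-\min_{0\ne z\in\cZ}\frac{W(z)}{K(z)} .
\end{equation}

\begin{thebibliography}{99}

\bibitem{An} {\sc V. A. Antonov}, {\em Remarks on the problem of stability in
stellar dynamics}, Soviet Astronomy 4 (1961), 859--867.

\bibitem{BFKK} {\sc I. B. Bernstein, E. A. Frieman, M. D. Kruskal and
R. M. Kulsrud}, {\em An energy principle for hydromagnetic stability problems},
Proc. Roy. Soc. London Ser. A 244 (1958), 17--40.

\bibitem{HRS} {\sc M. Had\v zi\'c, G. Rein and C. Straub}, {\em On the existence
of linearly oscillating galaxies}, Arch. Ration. Mech. Anal. 243 (2022);
arXiv:2102.11672.

\bibitem{HZ} {\sc J. Holmer and K. Z. Zhang}, {\em Split Hamiltonian structure
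for Vlasov--Maxwell equations and cylindrical pinch equilibria}, preprint
(2026), arXiv:2611.29164.

\bibitem{HG} {\sc H. J. Hwang and Y. Guo}, {\em On the dynamical
Rayleigh-Taylor instability}, Arch. Ration. Mech. Anal. 167 (2003), 235--253.

\bibitem{Lin01} {\sc Z. Lin}, {\em Instability of periodic BGK waves}, Math.
Res. Lett. 8 (2001), 521--534.

\bibitem{Lin22} {\sc Z. Lin}, {\em Linear instability of Vlasov-Maxwell systems
revisited---a Hamiltonian approach}, Kinet. Relat. Models 15 (2022);
arXiv:2107.12441.

\bibitem{LS1} {\sc Z. Lin and W. A. Strauss}, {\em Linear stability and
instability of relativistic Vlasov-Maxwell systems}, Comm. Pure Appl. Math. 60
(2007), 724--787.

\bibitem{LS3} {\sc Z. Lin and W. A. Strauss}, {\em A sharp stability criterion
for the Vlasov-Maxwell system}, Invent. Math. 173 (2008), 497--546.

\bibitem{LZ} {\sc Z. Lin and C. Zeng}, {\em Separable Hamiltonian PDEs and
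turning point principle for stability of gaseous stars}, Comm. Pure Appl. Math.
75 (2022); arXiv:2005.00973.

\bibitem{NS} {\sc T. Nguyen and W. A. Strauss}, {\em Stability analysis of
collisionless plasmas with specularly reflecting boundary}, SIAM J. Math. Anal.
45 (2013); arXiv:1112.4504.

\bibitem{NS2} {\sc T. Nguyen and W. A. Strauss}, {\em Linear stability analysis
of a hot plasma in a solid torus}, Arch. Ration. Mech. Anal. 211 (2014);
arXiv:1308.1177.

\bibitem{RS} {\sc G. Rein and C. Straub}, {\em On the transport operators
arising from linearizing the Vlasov-Poisson or Einstein-Vlasov system about
isotropic steady states}, Kinet. Relat. Models 13 (2020); arXiv:2009.07160.

\bibitem{Zh} {\sc K. Z. Zhang}, {\em Linear stability analysis of the
relativistic Vlasov-Maxwell system in an axisymmetric domain}, SIAM J. Math.
Anal. 51 (2019); arXiv:1808.02598.

\end{thebibliography}

\end{document}
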